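\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf U}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The It\^o--Stratonovich formula for the NC-fBm]{The It\^o--Stratonovich formula for the non-commutative fractional Brownian motion: the exact class of integrands}
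\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deya and Schott compared the Skorohod and rough integrals of $P(X)\otimes Q(X)$ with respect to the non-commutative fractional Brownian motion $X$, for polynomials $P,Q$ and a Hurst index $H>\frac13$.

For every $H\in(0,1)$, we determine the non-zero, locally bounded real Borel functions $P,Q$ for which such a comparison is possible. No regularity is needed if $H\geq\frac12$. If $\frac14<H<\frac12$, the necessary and sufficient condition is $P,Q\in W^{\sigma,2}_{\mathrm{loc}}$ with $\sigma=\frac1{4H}-\frac12$. If $H\leq\frac14$, only constants remain.

Under this condition, the Wong--Zakai approximations given by moving averages converge in operator norm, and the correction formula holds in the $C^*$-algebra of the process. Otherwise, there is an interval on which the approximations of both integrals diverge in $L^2$.
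\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work \cite{DS3} of Deya and Schott on the non-commutative fractional Brownian motion (NC-fBm), the semicircular process with the same covariance as the classical fractional Brownian motion. Two notions of integral are attached to such a process $X$:

\smallskip\noindent
$\bullet$ the Skorohod integral, which comes from Malliavin calculus and plays the part of the It\^o integral;

\smallskip\noindent
$\bullet$ the pathwise integral, which is the limit of ordinary integrals along regular approximations of $X$, and plays the part of the Stratonovich integral.

\smallskip
Our aim is to decide exactly when these integrals exist, for integrands of the form $P(X)\otimes Q(X)$, and to compare them whenever they do.

\medskip
For a classical fractional Brownian motion $B$ and a smooth $f$ of moderate growth, the two integrals of $f(B)$ differ by $H\int f'(B_u)u^{2H-1}du$. We refer to \cite{CN} for this formula, and to \cite{CL} for its version for solutions of rough equations. Irregular integrands have also been studied. For $\frac14<H<\frac12$ and in any dimension, Matsuda and Perkowski \cite[Proposition 3.5]{MP} constructed the Stratonovich integral when $f$ is H\"older continuous of order larger than $\frac1{2H}-1$; see also \cite{ORV}.

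In the non-commutative setting, the It\^o and Malliavin calculi of the free Brownian motion ($H=\frac12$) are due to Biane and Speicher \cite{BS}, and their It\^o formula was extended to non-commutative $C^2$ functions in \cite{Nik}. The rough-path approach of \cite{DS1} was developed further in \cite{BG,CHP}. It was applied to the NC-fBm in \cite{DS2}, where the approximate L\'evy area is shown to converge for $H>\frac14$ and not for $H\leq\frac14$.

The result closest to ours is \cite[Theorem 4.1]{DS3}. It states that for $H>\frac13$ and polynomials $P,Q$, the rough integral of \cite{DS2} satisfies
\begin{equation}\label{old}
\begin{split}
&\int_s^tP(X_u)(\circ\, d\mathbb X_u)Q(X_u)=\delta^X_{s,t}\big(P(X)\otimes Q(X)\big)\\
&\quad+H\int_s^tu^{2H-1}(\id\times\vp\times\id)\big[\partial P(X_u)\otimes Q(X_u)+P(X_u)\otimes\partial Q(X_u)\big]\,du ,
\end{split}
\end{equation}
where $\partial$ is the tensor derivative and the trace $\vp$ acts on the middle factor.

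\medskip
Let now $P,Q:\R\to\R$ be locally bounded Borel functions. Up to null sets, this only says that $P(X_u)$ and $Q(X_u)$ are bounded operators. Call such a function \emph{admissible} in the following cases:
\begin{equation}\label{adm}
\begin{cases}
\text{always}, & \text{if } H\geq\frac12,\\
\text{when it belongs to } W^{\sigma,2}_{\mathrm{loc}}(\R),\ \ \sigma:=\frac1{4H}-\frac12, & \text{if } \frac14<H<\frac12,\\
\text{when it is a.e. constant}, & \text{if } H\leq\frac14.
\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, says that for non-zero $P,Q$, either integral exists on all intervals if and only if $P$ and $Q$ are admissible, and that \eqref{old} then holds. Let us stress two points.

\smallskip\noindent
$(i)$ The exponent $\sigma$ is half of the commutative exponent quoted above, and it is smaller than $\frac12$. Thus spectral projections such as $\1_{(0,\infty)}(X_u)$ can be integrated for every $H>\frac14$.

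\smallskip\noindent
$(ii)$ There is no gap between the $L^2$ theory and the operator-norm theory. Boundedness of the approximations in $L^2(\vp)$ forces admissibility, and admissibility gives convergence to the pathwise integral in operator norm, even at the critical regularity $\sigma$.

\medskip
The corrected Riemann sums of rough-path theory involve derivatives of $P$ and $Q$, so we define the pathwise integral as a Wong--Zakai limit. For $H>\frac13$, it turns out to be the extension of the rough integral by continuity (Remark \ref{rk:rough}).

The main difficulty is the operator-norm bound of Proposition \ref{prop:norm}. We obtain it on the Fock space, in two steps. First, for \emph{every} vector $\xi$, the path $u\mapsto Q(X_u)\xi$ has $\frac12-H$ derivatives in $L^2(du)$. This rests on a bound for occupation integrals, in the spirit of Khas'minskii's lemma. Secondly, the creation part of the integral is bounded on such paths. Both steps use an inequality $K^2\leq C+CK$ for a best constant $K$. This device goes back to Cotlar, and it was used in free probability by Dabrowski \cite{Dab} and by Mei and Ricard \cite{MR}.

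\medskip
Section \ref{sec:div} extends the divergence operator to Borel functions. Section \ref{sec:int} introduces the two integrals and their estimates. The main theorem is stated and proved in Section \ref{sec:main}, and Appendix \ref{app} contains the proof of Proposition \ref{prop:norm}. We write $A\lesssim B$ for $A\leq cB$ with an unimportant constant $c$, and $A\asymp B$ when $A\lesssim B\lesssim A$.

\section{Skorohod integration of Borel functions of semicircular variables}\label{sec:div}

\subsection{Setting and notations}

Let $\ca$ be a unital $C^*$-algebra with a faithful tracial state $\vp$, and let $\{X_t\}_{t\geq0}$ be a centered semicircular process in $\ca$. Set $h_t:=\1_{[0,t]}$, and let $\ch$ be the completion of the real step functions for $\langle h_s,h_t\rangle:=\vp(X_sX_t)$.

We use the standard realization of $X$ on the full Fock space $\cf=\mathbb C\Omega\oplus\bigoplus_{n\geq1}\ch_{\mathbb C}^{\otimes n}$ (see \cite{BS,BKS}). Thus
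$$X(h)=\ell(h)+\ell(h)^*,\qquad \ell(h)\xi:=h\otimes\xi,\qquad X_t=X(h_t),\qquad\vp=\langle\Omega,\cdot\,\Omega\rangle .$$
Inner products are linear in their second argument. As $\vp$ is faithful, this realization preserves the operator norm $\|\cdot\|$. Borel functions of $X(h)$ are taken in the von Neumann algebra generated by $X$, whose space $L^2(\vp)$ is identified with $\cf$ through $Z\mapsto Z\Omega$. By Bo\.zejko's inequality \cite[Theorem 5.3.4]{BS}, every polynomial $Z$ of degree at most $n$ in the variables $X(h)$ satisfies
\begin{equation}\label{haag}
\|Z\|\leq(n+1)^{3/2}\|Z\|_{L^2(\vp)}.
\end{equation}

Let $I:=[-2,2]$, and write $\|\cdot\|_p$ for the $L^p$-norm on $I$ with normalized Lebesgue measure. Let $\mu_a$ be the semicircular law of variance $a^2$, and $\mu:=\mu_1$. The Chebyshev polynomials $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$ form an orthonormal basis of $L^2(\mu)$. Their recursion $U_{j+1}=xU_j-U_{j-1}$ gives, for any unit vector $v\in\ch$,
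\begin{equation}\label{cheb}
U_j(X(v))=\sum_{i=0}^j\ell(v)^i\ell(v)^{*(j-i)},\qquad \frac{U_j(x)-U_j(x')}{x-x'}=\sum_{i=0}^{j-1}U_i(x)U_{j-1-i}(x').
\end{equation}

\emph{Throughout the paper, $P$ and $Q$ are real, locally bounded Borel functions.} For $a>0$, set
$$p_j(a):=\int P(ax)U_j(x)\,\mu(dx),\qquad p_a(w):=\sum_{j\geq0}p_j(a)w^j,$$
and define $q_j(a)$ and $q_a$ from $Q$ in the same way. Then $P(X(av))\Omega=\sum_jp_j(a)v^{\otimes j}$. For $|x|<2a$, we also set
$$T_aP(x):=\mathrm{p.v.}\!\int\frac{P(x)-P(x')}{x-x'}\,\mu_a(dx'),\qquad \Gamma_a:=Q\,T_aP+P\,T_aQ .$$
For polynomials, $\Gamma_{u^H}(X_u)$ is the expression $(\id\times\vp\times\id)[\dots]$ in \eqref{old}.

We have $\operatorname{Im}(e^{i\theta}p_a(e^{i\theta}))=P(2a\cos\theta)\sin\theta$, and $\mathrm{p.v.}\int(x-x')^{-1}\mu(dx')=x/2$ on $I$. M.~Riesz's theorem, on the circle $\T$ and on the line, therefore gives
\begin{equation}\label{riesz}
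\|p_a\|_{L^p(\T)}+a\,\|(T_aP)(a\,\cdot)\|_p\leq c_p\|P(a\,\cdot)\|_p,\qquad 2\leq p<\infty .
\end{equation}

\subsection{The divergence operator}

For $z\in\ch$, set $\bu(z):=P(X(z))\otimes Q(X(z))$, which we also view as a vector of $\cf\otimes\cf$. For polynomials, the next definition is that of \cite[Definition 2.7]{DS3}.

\begin{definition}\label{def:div}
For $y,z\in\ch$, the divergence of $\bu(z)\,y$ is
$$\delta^X(\bu(z)\,y):=P(X(z))X(y)Q(X(z))-\langle z,y\rangle\,\Gamma_{\|z\|}(X(z))\ \in L^2(\vp),$$
the last term being omitted if $z=0$.
\end{definition}

Item $(iii)$ below shows that the trace term in the isometry formula \cite[Proposition 2.13]{DS3} costs no derivative of $P$ or $Q$. A related inequality appears in \cite{Dab}.

\begin{proposition}\label{prop:div}
Let $z=av$ and $z'=a'v'$, with $a,a'>0$ and unit vectors $v,v'$, and let $y,y'\in\ch$.

\noindent$(i)$ If $P$ is a polynomial, then $P(X(z))\ell(y)=p_a(\ell(v))\ell(y)+\langle z,y\rangle\,T_aP(X(z))$.

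\noindent$(ii)$ One has $\delta^X(\bu(z)\,y)=\sum_{n\geq0}\sum_{j+k=n}p_j(a)q_k(a)\,v^{\otimes j}\otimes y\otimes v^{\otimes k}$ in $\cf$.

\noindent$(iii)$ With $m(a):=\|P(a\,\cdot)\|_4\|Q(a\,\cdot)\|_4$,
$$\Big|\big\langle\delta^X(\bu(z)y),\delta^X(\bu(z')y')\big\rangle-\langle\bu(z),\bu(z')\rangle\langle y,y'\rangle\Big|\lesssim m(a)m(a')\,|\langle y,v'\rangle\langle v,y'\rangle| .$$
\end{proposition}

\begin{proof}
By \eqref{cheb}, $U_j(X(v))\ell(y)=\ell(v)^j\ell(y)+\langle v,y\rangle U_{j-1}(X(v))$ and $T_1U_j=U_{j-1}$, where $U_{-1}=0$. This gives $(i)$.

Assume that $P,Q$ are polynomials. Using $(i)$ for $P$ and its adjoint for $Q$,
$$\delta^X(\bu(z)y)=p_a(\ell(v))\ell(y)Q(X(z))+P(X(z))\ell(y)^*q_a(\ell(v)^*).$$
The second operator kills $\Omega$, whence $(ii)$. Now expand the first inner product in $(iii)$ by means of $(ii)$. The terms in which $y$ and $y'$ occupy the same position add up to $\langle\bu(z),\bu(z')\rangle\langle y,y'\rangle$. The others add up to
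$$\langle y,v'\rangle\langle v,y'\rangle\sum_{n\geq1}\langle v,v'\rangle^{n-1}\Big[A_nA_n'-\sum_{j+k=n}p_j(a)q_k(a)p_j(a')q_k(a')\Big],$$
where $A_n,A'_n$ are the Taylor coefficients of $p_aq_a$ and $p_{a'}q_{a'}$. By Cauchy--Schwarz and Parseval, the series is bounded by twice the product of the $L^4(\T)$-norms of $p_a,q_a,p_{a'},q_{a'}$. So $(iii)$ follows from \eqref{riesz}.

For general $P,Q$, approximate them by polynomials in $L^4_{\mathrm{loc}}$, and use \eqref{riesz} and H\"older's inequality.
\end{proof}

The same approximation shows that $P(X(z))$ and $\Gamma_{\|z\|}(X(z))$ depend continuously on $z\neq0$ in $L^2(\vp)$. Being locally bounded in norm, $z\mapsto P(X(z))$ is then strongly continuous on $\ch\setminus\{0\}$. Integrals of operators are understood in the strong sense, and integrals involving $\Gamma$ are taken in $L^2(\vp)$.

\section{The two integrals with respect to the NC-fBm}\label{sec:int}

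From now on $X$ is a NC-fBm of Hurst index $H\in(0,1)$, so that
$$\vp(X_sX_t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).$$
We measure admissible functions by $\cn(P):=\|P\|_{10}$ if $H\geq\frac12$, and by
$$\cn(P):=[P]_\sigma+\|P\|_\infty^{2-4H}\|P\|_{10}^{4H-1},\qquad [P]^2_\sigma:=\iint_{I^2}\frac{|P(x)-P(x')|^2}{|x-x'|^{1/(2H)}}\,dx\,dx',$$
if $\frac14<H<\frac12$. In the latter case $\frac1{2H}=1+2\sigma$, so $\|P\|_{W^{\sigma,2}(I)}+\|P\|_{10}\lesssim\cn(P)$. For $H>\frac14$, two reductions will be used repeatedly.

\smallskip\noindent\emph{Approximation.} If $P$ is admissible, there are polynomials $P_n$ such that
\begin{equation}\label{dense}
\sup_n\|P_n\|_\infty<\infty\qquad\text{and}\qquad\cn(P_n-P)\to0 .
\end{equation}
It suffices to mollify $P$ and to approximate the result in $C^1(I)$. Then $\cn(P_n)$ is bounded and $\cn(P_n-P_m)\to0$.

\smallskip\noindent\emph{Scaling.} The processes $(X_{\la u})_u$ and $(\la^HX_u)_u$ have the same law. Hence each sum or integral of $(P,Q)$ considered below, taken over $[\la s,\la t]$, has the same norms as $\la^H$ times that of $(P(\la^H\cdot),Q(\la^H\cdot))$ over $[s,t]$. So we may work in $[0,1]$. Moreover, a change of variables gives $\cn(P(a\,\cdot))\leq a^{-\gamma_0}\cn(P)$ for $0<a\leq1$, with some $\gamma_0<\frac12$. A bound $\cn(P)\cn(Q)$ on the subintervals of $[\frac12,1]$ thus yields the summable bound
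\begin{equation}\label{scal}
2^{-kH(1-2\gamma_0)}\cn(P)\cn(Q)\quad\text{on the subintervals of }[2^{-k-1},2^{-k}],\quad k\geq0 .
\end{equation}

\subsection{Skorohod integration of admissible functions}

Write $\bu_u:=\bu(h_u)$. For a subdivision $\Delta=(t_i)$ of $[s,t]$, set
$$y_i:=\1_{[t_i,t_{i+1})},\quad d_i:=t_{i+1}-t_i,\quad \bu^\Delta:=\sum_i\bu_{t_i}y_i,\quad \delta^X(\bu^\Delta):=\sum_i\delta^X(\bu_{t_i}y_i).$$
As in \cite[Definition 2.17]{DS3}, $P(X)\otimes Q(X)$ is \emph{Skorohod-integrable} on $[s,t]$ if $\delta^X(\bu^\Delta)$ converges in $L^2(\vp)$ when the mesh $|\Delta|$ tends to $0$. The limit is denoted by $\delta^X_{s,t}(P(X)\otimes Q(X))$.

\begin{proposition}\label{prop:sko}
Let $H>\frac14$ and let $P,Q$ be admissible. Then $P(X)\otimes Q(X)$ is Skorohod-integrable on every $[s,t]\subset[0,1]$, and
$$\|\delta^X_{s,t}(P(X)\otimes Q(X))\|_{L^2(\vp)}\lesssim\cn(P)\cn(Q).$$
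\end{proposition}

Let $\ce$ be a Hilbert space, and consider $\ce$-valued functions supported in a fixed bounded interval. If $H\geq\frac12$, then $\|f\|_{\ce\otimes\ch}\lesssim\|f\|_{L^2}$. If $H<\frac12$, then
\begin{equation}\label{gagl}
\|f\|^2_{\ce\otimes\ch}=\frac{H(1-2H)}2\iint_{\R^2}\frac{\|f_u-f_{u'}\|^2}{|u-u'|^{2-2H}}\,du\,du',
\end{equation}
as one checks on indicators of intervals and extends by polarization and density.

\begin{lemma}\label{lem:step}
Let $H<\frac12$ and $[s,t]\subset[0,1]$. Let $f:[s,t]\to\ce$ satisfy $\|f_u-f_{u'}\|\leq\omega(|u-u'|)$, where $\omega$ is non-decreasing and $\int_0^2\omega(r)^2r^{2H-2}dr<\infty$. Then, extending $f$ by zero and setting $f^\Delta:=\sum_if_{t_i}y_i$,
$$\|f\|^2_{\ce\otimes\ch}\lesssim\sup_u\|f_u\|^2+\int_0^1\omega(r)^2r^{2H-2}dr,\qquad\|f-f^\Delta\|^2_{\ce\otimes\ch}\lesssim\int_0^{2|\Delta|}\omega(r)^2r^{2H-2}dr .$$
\end{lemma}

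\begin{proof}
The first bound is read off \eqref{gagl}. For $g:=f-f^\Delta$ and $u,u'$ in the same cell, use $\|g_u-g_{u'}\|\leq\omega(|u-u'|)$. Since $\|g\|\leq\omega(d_i)$ on the $i$-th cell, the other pairs contribute at most a constant times
$$\sum_i\omega(d_i)^2d_i^{2H}\lesssim\sum_id_i\int_{d_i}^{2d_i}\omega(r)^2r^{2H-2}dr .$$
This gives the second bound.
\end{proof}

\begin{lemma}\label{lem:coef}
Fix $a_0>0$ and $\gamma\in[0,\frac12]$. For $a,a'\in[a_0,1]$ and $P\in W^{\gamma,2}(I)$,
$$\sum_j(j+1)^{2\gamma}p_j(a)^2\lesssim\|P\|^2_{W^{\gamma,2}(I)},\qquad\sum_j|p_j(a)-p_j(a')|^2\lesssim|a-a'|^{2\gamma}\|P\|^2_{W^{\gamma,2}(I)}.$$
\end{lemma}

\begin{proof}
Both bounds are clear for $\gamma=0$. The first one holds for $\gamma=\frac12$ because, by \eqref{cheb},
$$\sum_jj\,p_j(a)^2=\iint\Big|\frac{P(ax)-P(ax')}{x-x'}\Big|^2\mu(dx)\mu(dx').$$
The second one holds for $\gamma=1$, by differentiating $P(ax)$ in $a$. We conclude by interpolation \cite{LM}.
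\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sko}]
\emph{Step 1: polynomials.} Let $P,Q$ have degree at most $n$, and set $\ce:=\cf_{\leq n}\otimes\cf_{\leq n}$, where $\cf_{\leq n}$ consists of the tensors of order at most $n$. By Proposition \ref{prop:div}$(ii)$, $\delta^X$ is given by the bounded linear map
\begin{equation}\label{concat}
\ce\otimes\ch\to\cf,\qquad(\xi\otimes\xi')\otimes y\mapsto\xi\otimes y\otimes\xi' .
\end{equation}
The path $\bu$ is $H$-H\"older. As $H>\frac14$, we get $\bu^\Delta\to\bu\1_{[s,t]}$ in $\ce\otimes\ch$, using Lemma \ref{lem:step} if $H<\frac12$. So $\delta^X(\bu^\Delta)$ converges.

\smallskip\emph{Step 2: a uniform bound for $[s,t]\subset[\frac12,1]$.} We first claim that $\|\bu^\Delta\|_{\cf\otimes\cf\otimes\ch}\lesssim\cn(P)\cn(Q)$. This is clear for $H\geq\frac12$, so let $H<\frac12$. The correlation $c$ of $X_u$ and $X_{u'}$ satisfies $1-c\lesssim|u-u'|^{2H}$, and
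$$\|P(X_u)-P(X_{u'})\|^2_{L^2(\vp)}\leq2\sum_j|p_j(u^H)-p_j(u'^H)|^2+4\sum_jp_j(u^H)^2(1-c^j).$$
By Lemma \ref{lem:coef}, this is $\lesssim\|P\|_2^2$, and also $\lesssim|u-u'|^{2H}\|P\|^2_{W^{1/2,2}(I)}$. By linearity it is therefore $\lesssim\mathcal K(|u-u'|^H,P)^2$, where $\mathcal K$ is the $K$-functional of the couple $(L^2(I),W^{1/2,2}(I))$. Since $(L^2,W^{1/2,2})_{2\sigma,2}=W^{\sigma,2}$,
$$\int_0^\infty\mathcal K(r^H,P)^2r^{2H-2}dr=\frac1H\int_0^\infty\la^{-4\sigma}\mathcal K(\la,P)^2\,\frac{d\la}\la\lesssim\|P\|^2_{W^{\sigma,2}(I)} .$$
The same holds for $Q$, and the claim follows from Lemma \ref{lem:step}.

Next, let $\alpha:=\min(2H,1)>\frac12$. Differentiating the covariance gives $|\langle y_i,h_{u'}\rangle|\lesssim\int_{t_i}^{t_{i+1}}|u-u'|^{\alpha-1}du$. Hence
\begin{equation}\label{trace}
\sum_{i,l}|\langle y_i,h_{t_l}\rangle\langle h_{t_i},y_l\rangle|\lesssim\sum_id_i^{2\alpha}+\sum_ld_l\sum_{i<l}d_i(t_l-t_i)^{2\alpha-2}\lesssim1,
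\end{equation}
because the inner sum is at most $\int_s^{t_l}(t_l-u)^{2\alpha-2}du$. By Proposition \ref{prop:div}$(iii)$, we obtain $\|\delta^X(\bu^\Delta)\|_{L^2(\vp)}\lesssim\cn(P)\cn(Q)$.

\smallskip\emph{Step 3: conclusion.} Let $[s,t]\subset[0,1]$. The cells contained in one of the intervals $[2^{-k-1},2^{-k}]$ are handled by \eqref{scal}. Any other cell has a point $2^{-k}$ in its interior. Taking the smallest such $k$, its length is at most $2^{1-k}$, and distinct cells give distinct $k$. By Proposition \ref{prop:div}$(iii)$, or directly if $t_i=0$, these cells contribute at most $c_{P,Q}\sum_k\min(|\Delta|,2^{-k})^H$, which tends to $0$. Thus
$$\limsup_{|\Delta|\to0}\|\delta^X(\bu^\Delta)\|_{L^2(\vp)}\lesssim\cn(P)\cn(Q).$$
The sums are bilinear in $(P,Q)$, so Step 1 and \eqref{dense} finish the proof.
\end{proof}

\subsection{Pathwise integration}

We regularize $X$ by a moving average that respects its self-similarity. For $\ep\in(0,\frac12]$, set
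$$X_u^\ep:=\frac1{(1-e^{-\ep})u}\int_{e^{-\ep}u}^uX_{u'}\,du',\qquad S^\ep_{s,t}(P,Q):=\int_s^tP(X^\ep_u)\,\dot X_u^\ep\,Q(X^\ep_u)\,du .$$
The path $X^\ep$ is $C^1$ on $(0,\infty)$, and $\|\dot X^\ep_u\|$ is proportional to $u^{H-1}$. So $S^\ep_{s,t}(P,Q)$ is a bounded operator, also for $s=0$.

\begin{definition}
If $S^\ep_{s,t}(P,Q)$ converges in operator norm as $\ep\to0$, its limit is the pathwise integral $\int_s^tP(X_u)(\circ\,dX_u)Q(X_u)$.
\end{definition}

Write $X^\ep_u=X(h_u^\ep)$, and set $h^0:=h$. By self-similarity, $\|h^\ep_u\|=c_\ep u^H$. Definition \ref{def:div} therefore gives
\begin{equation}\label{exact}
S^\ep_{s,t}(P,Q)=\delta^\ep_{s,t}+C^\ep_{s,t}(P,Q),
\end{equation}
where
$$\delta^\ep_{s,t}:=\int_s^t\delta^X\big(\bu(h^\ep_u)\dot h^\ep_u\big)du,\qquad C^\ep_{s,t}(P,Q):=c_\ep^2H\int_s^tu^{2H-1}\Gamma_{c_\ep u^H}(X^\ep_u)\,du .$$
The last quantity also makes sense for $\ep=0$, since by \eqref{riesz} its integrand is $O(u^{H-1})$ in $L^2(\vp)$. Our main estimate is the following one. It is proved in Appendix \ref{app}.

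\begin{proposition}\label{prop:norm}
Let $H>\frac14$. For all polynomials $P,Q$, all $\ep\in(0,\frac12]$ and $[s,t]\subset[0,1]$,
$$\|S^\ep_{s,t}(P,Q)\|+\|C^0_{s,t}(P,Q)\|\leq c_H\,\cn(P)\cn(Q),$$
where $c_H$ depends on $H$ only.
\end{proposition}

We will need the stationary (Lamperti) form of $X^\ep$. For $\ep\in[0,\frac12]$ and $\tau\in\R$, write
$$h^\ep_{e^\tau}=a_\tau v_\tau,\qquad a_\tau:=c_\ep e^{H\tau},\qquad\|v_\tau\|=1 .$$

\begin{lemma}\label{lem:rho}
One has $\langle v_{\tau+r},v_\tau\rangle=\rho(r)=\int e^{i\la r}\nu(\la)d\la$ for a probability density $\nu$, and the following holds uniformly in $\ep\in[0,\frac12]$.

\noindent$(i)$ $1\lesssim c_\ep\leq1$. The function $\rho$ is even and decreases to $0$ on $[0,\infty)$, and $1-\rho(r)\gtrsim r^2$ for $|r|\leq1$.

\noindent$(ii)$ If $H\geq\frac12$, then $|\rho'|\lesssim1$ and $\la^2\nu(\la)\lesssim1$.

\noindent$(iii)$ If $H<\frac12$, then $|\rho'(r)|\lesssim(|r|+\ep)^{2H-1}$ and $\la^2\nu(\la)\lesssim\min(|\la|,1/\ep)^{1-2H}$. Moreover $1-\rho(r)\lesssim|r|^{2H}$, and $1-\rho(r)\asymp|r|^{2H}$ for $\ep\leq|r|\leq1$.
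\end{lemma}

\begin{proof}
Let $\rho_0,\nu_0$ correspond to $\ep=0$. With $x=e^{-r}$ and $r>0$,
$$2\rho_0(r)=x^H+x^{-H}\big(1-(1-x)^{2H}\big),\qquad-2\rho_0'(r)=Hx^{-H}\big[x^{2H}-1+(1+x)(1-x)^{2H-1}\big].$$
The bracket is at least $x^2-1+(1+x)(1-x)=0$. This gives the monotonicity of $\rho_0$, and the same formula gives the bounds on $\rho_0'$. Expanding $1-(1-x)^{2H}=\sum_{n\geq1}b_nx^n$, we find
$$2\pi\nu_0(\la)=\frac H{H^2+\la^2}+\sum_{n\geq1}b_n\frac{n-H}{(n-H)^2+\la^2}.$$
If $H\geq\frac12$, then $\sum n|b_n|<\infty$, so $\la^2\nu_0$ is bounded. If $H<\frac12$, then $b_n\asymp n^{-1-2H}$, so $\nu_0(\la)\asymp(1+|\la|)^{-1-2H}$. In all cases $\nu_0$ is continuous and $\nu_0(0)>0$.

For $\ep>0$, the path $c_\ep v$ is the convolution of the path at $\ep=0$ with
$$k(r):=(1-e^{-\ep})^{-1}e^{-(1+H)r}\1_{[0,\ep]}(r).$$
Hence $c_\ep^2\nu=|\hat k|^2\nu_0$ and $c_\ep^2\rho=\rho_0*\tilde k$, where $\tilde k:=k*k(-\cdot)$. The kernel $\tilde k$ is even, non-increasing on $[0,\infty)$, supported in $[-\ep,\ep]$ and $O(1/\ep)$. Its mass lies between a positive constant and $1$. Convolution preserves the class of even functions that are non-increasing on $[0,\infty)$. This proves the monotonicity of $\rho$ and the claims on $c_\ep$ and $\rho'$.

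Finally, $|\hat k(\la)|\lesssim\min(1,|\ep\la|^{-1})$, and $|\hat k(\la)|\gtrsim1$ for $|\la|\leq1/\ep$. The remaining claims follow from this and from $1-\rho(r)=\int(1-\cos\la r)\nu(\la)d\la$. For the lower bounds, restrict the integral to a neighbourhood of $0$ in $(i)$, and to $\frac12\leq|\la r|\leq1$ in $(iii)$.
\end{proof}

\section{The It\^o--Stratonovich formula}\label{sec:main}

\begin{theorem}\label{main}
Let $\{X_t\}_{t\geq0}$ be a NC-fBm of Hurst index $H\in(0,1)$ in $(\ca,\vp)$. Let $P,Q:\R\to\R$ be locally bounded Borel functions, neither of which is a.e. zero. The following assertions are equivalent.

\smallskip
\noindent$(a)$ $P$ and $Q$ are admissible, in the sense of \eqref{adm}.

\noindent$(b)$ $P(X)\otimes Q(X)$ is Skorohod-integrable on $[s,t]$ for all $0\leq s<t$.

\noindent$(c)$ $S^\ep_{s,t}(P,Q)$ converges in operator norm for all $0\leq s<t$.

\noindent$(d)$ For all $0<s<t$, at least one of $\liminf_{|\Delta|\to0}\|\delta^X(\bu^\Delta)\|_{L^2(\vp)}$, over the subdivisions of $[s,t]$, and $\liminf_{\ep\to0}\|S^\ep_{s,t}(P,Q)\|_{L^2(\vp)}$ is finite.

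\smallskip
\noindent In this case, for all $0\leq s<t$,
\begin{equation}\label{formula}
\int_s^tP(X_u)(\circ\,dX_u)Q(X_u)=\delta^X_{s,t}\big(P(X)\otimes Q(X)\big)+H\int_s^tu^{2H-1}\Gamma_{u^H}(X_u)\,du ,
\end{equation}
and the three terms belong to $\ca$. If $H>\frac14$ and $t\leq1$, their operator norms are at most $c_H\cn(P)\cn(Q)$.
\end{theorem}

Note that $P(X_u)$ need not belong to $\ca$, and that $\Gamma_{u^H}(X_u)$ may be unbounded.

\begin{corollary}
For every $H>\frac14$, formula \eqref{formula} holds for all $P,Q$ of locally bounded variation. For $\frac14<H<\frac12$, it holds for all locally $\alpha$-H\"older $P,Q$ if and only if $\alpha>\frac1{4H}-\frac12$.
\end{corollary}

\begin{proof}
Since $\sigma<\frac12$, functions of locally bounded variation belong to $W^{\sigma,2}_{\mathrm{loc}}$, and so do $\alpha$-H\"older functions for $\alpha>\sigma$. The $\sigma$-H\"older function $\sum_n2^{-n\sigma}\cos(2^nx)$ does not.
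\end{proof}

\begin{remark}\label{rk:rough}
For polynomials and $H>\frac13$, the right-hand sides of \eqref{old} and \eqref{formula} coincide. By \cite[Theorem 4.1]{DS3}, our pathwise integral is then the rough (or Young) integral of \cite{DS2}. The last bound of Theorem \ref{main} shows that it is the only extension of that integral which is continuous along the sequences \eqref{dense}. We do not study the piecewise linear approximations of \cite{DS2} for non-polynomial integrands.
\end{remark}

The implications $(b)\Rightarrow(d)$ and $(c)\Rightarrow(d)$ are trivial, as is $(d)\Rightarrow(a)$ for $H\geq\frac12$. For the other ones, we use the analogue $\bu^\ep:=\int_s^t\bu(h^\ep_u)\otimes\dot h^\ep_u\,du$ of $\bu^\Delta$. We have $\dot h_u^\ep(u')=(1-e^{-\ep})^{-1}u'u^{-2}\1_{\{e^{-\ep}u<u'<u\}}$, so $\bu^\ep$ is the function
\begin{equation}\label{ueps}
\bu^\ep_{u}=\int_0^\ep\bu(h^\ep_{e^ru})\,\1_{[s,t]}(e^ru)\,\frac{e^{-r}dr}{1-e^{-\ep}} .
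\end{equation}

\subsection{Proof of Theorem \ref{main}: sufficiency}

Assume $(a)$. If $H\leq\frac14$, then $\Gamma=0$ and both integrals equal the same constant times $X_t-X_s$. So let $H>\frac14$ and, by scaling, $t\leq1$.

Suppose first that $P,Q$ are polynomials, and let $\ce$ be as in \eqref{concat}. The paths $u\mapsto\bu(h^\ep_u)$ are uniformly $H$-H\"older and converge uniformly to $\bu$. After multiplication by $\1_{[s,t]}$, they therefore converge in $\ce\otimes\ch$ (use Lemma \ref{lem:step} if $H<\frac12$). Time dilations act on $\ch$ as a strongly continuous group, so \eqref{ueps} gives $\bu^\ep\to\bu\1_{[s,t]}$ in $\ce\otimes\ch$. Applying the map \eqref{concat}, we get $\delta^\ep_{s,t}\to\delta^X_{s,t}(P(X)\otimes Q(X))$ in $L^2(\vp)$. Also $C^\ep_{s,t}\to C^0_{s,t}$, since $\Gamma_a(x)$ is a polynomial in $(a,x)$. By \eqref{exact}, $S^\ep_{s,t}(P,Q)$ converges in $L^2(\vp)$ to the right-hand side of \eqref{formula}. By \eqref{haag}, the convergence holds in operator norm.

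In general, take $P_n,Q_n$ as in \eqref{dense}. By bilinearity and Proposition \ref{prop:norm}, $S^\ep_{s,t}(P_n,Q_n)$ and $C^0_{s,t}(P_n,Q_n)$ are Cauchy sequences in $\ca$, uniformly in $\ep$. By dominated convergence in $L^2(\vp)$, their limits are $S^\ep_{s,t}(P,Q)$ and $C^0_{s,t}(P,Q)$. The uniformity allows us to exchange the limits in $n$ and $\ep$, which proves $(c)$. Proposition \ref{prop:sko} gives $(b)$ and the convergence of the Skorohod integrals of $(P_n,Q_n)$ in $L^2(\vp)$. So \eqref{formula} passes to the limit. Two of its terms lie in $\ca$ and obey the announced bound, hence so does the third. \qed

\subsection{Proof of Theorem \ref{main}: necessity for $H\in(\frac14,\frac12)$}

Assume $(d)$ and fix $0<s<t$. Constants may now depend on $s,t,P,Q$. The term $C^\ep_{s,t}$ is bounded in $L^2(\vp)$ by \eqref{riesz}. So, whatever the value of $H$, there is a sequence $(Z_N)$, bounded in $L^2(\vp)$, of one of the forms
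\begin{equation}\label{ZN}
Z_N=\delta^X(\bu^{\Delta_N}),\ \ |\Delta_N|\to0,\qquad\text{or}\qquad Z_N=\delta^{\ep_N}_{s,t},\ \ \ep_N\to0 .
\end{equation}
Set $f_N:=\bu^{\Delta_N}$ or $f_N:=\bu^{\ep_N}$ accordingly.

By Proposition \ref{prop:div}$(iii)$, the difference $\|Z_N\|^2_{L^2(\vp)}-\|f_N\|^2_{\cf\otimes\cf\otimes\ch}$ is bounded. In the first case we use \eqref{trace}, which is valid on any compact subinterval of $(0,\infty)$. In the second case we use the bound $|\langle\dot h^\ep_u,h^\ep_{u'}\rangle|\lesssim|u-u'|^{2H-1}$ given by Lemma \ref{lem:rho}, and $4H-2>-1$.

Since $f_N\to\bu$ pointwise on $(s,t)$, formula \eqref{gagl} and Fatou's lemma yield
$$\iint_{[s,t]^2}\|\bu_u-\bu_{u'}\|^2\,|u-u'|^{2H-2}\,du\,du'<\infty .$$
The component of $\bu_{u'}$ in $\ch^{\otimes j}\otimes\ch^{\otimes k}$ is a multiple of $h_{u'}^{\otimes j}\otimes h_{u'}^{\otimes k}$. Hence
$$\|\bu_u-\bu_{u'}\|^2\geq\sum_{j,k}p_j(u^H)^2q_k(u^H)^2\Big(1-\rho_0\big(\log(u'/u)\big)^{2(j+k)}\Big).$$
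For large $n=j+k$, the last factor is $\gtrsim1$ when $n^{-1/(2H)}\leq u'-u\leq2n^{-1/(2H)}$. The integral of $|u-u'|^{2H-2}$ over this range is $\asymp n^{2\sigma}$. As $s,t$ are arbitrary,
$$\sum_{j,k}(j+k)^{2\sigma}p_j(a)^2q_k(a)^2<\infty\qquad\text{for a.e. }a>0 .$$
For large $a$ some $q_k(a)$ is non-zero, so $\sum_jj^{2\sigma}p_j(a)^2<\infty$. This means that $\theta\mapsto P(2a\cos\theta)\sin\theta$ belongs to $W^{\sigma,2}(\T)$, and therefore $P\in W^{\sigma,2}_{\mathrm{loc}}(-2a,2a)$. Letting $a\to\infty$ shows that $P$ is admissible. The same argument applies to $Q$. \qed

\subsection{Proof of Theorem \ref{main}: necessity for $H\leq\frac14$}

The obstruction is of the same nature as the one for the L\'evy area in \cite{CQ} and \cite[Proposition 2.11]{DS2}. Fix $0<s<t$, and let $Z\in\cf$ be a weak limit point of the sequence \eqref{ZN}.

For $f\in C_c^\infty((0,\infty);\mathbb C)$, set $L_f(h):=\int f'h$, so that $L_f(h_u)=f(u)$. By \eqref{gagl} and Plancherel's theorem, $L_f$ is a functional on $\ch$ of norm $\lesssim\|f\|_{W^{1/2+H,2}(\R)}$. Fix $n\geq1$, and consider the continuous functions $\kappa_j(u):=u^{-nH}p_j(u^H)q_{n-j}(u^H)$. Passing to the limit in Proposition \ref{prop:div}$(ii)$, we get for both forms of $Z_N$
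\begin{equation}\label{test}
(L_{f_0}\otimes\dots\otimes L_{f_n})(Z)=\sum_{j=0}^n\int_s^t\kappa_j(u)f_j'(u)\prod_{i\neq j}f_i(u)\,du .
\end{equation}

Fix $j<n$ and a real $\chi\in C_c^\infty(s,t)$. For $m\geq1$, take $f_j(u)=\chi(u)e^{imu}$ and $f_{j+1}=\overline{f_j}$. For the other $f_i$, take a fixed function equal to $1$ on $[s,t]$. Then \eqref{test} equals
$$im\vartheta+O(1),\qquad\vartheta:=\int(\kappa_j-\kappa_{j+1})\chi^2\,du .$$
Multiplication by $\chi$ maps $W^{1/2+H,2}(\T)$ boundedly into $W^{1/2+H,2}(\R)$. So the sequence $(m^{-1/2-H}L_{f_j})_{m\geq1}$ is the image of an orthonormal sequence under a bounded operator. The same is true for $f_{j+1}$, hence also for $(m^{-1-2H}L_{f_0}\otimes\dots\otimes L_{f_n})_{m\geq1}$. Bessel's inequality gives
$$\sum_{m\geq1}m^{-2-4H}\,|im\vartheta+O(1)|^2<\infty .$$
Since $4H\leq1$, this forces $\vartheta=0$. As $\chi,j,n,s,t$ are arbitrary,
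$$p_j(a)q_{k+1}(a)=p_{j+1}(a)q_k(a)\qquad\text{for all }j,k\geq0\text{ and }a>0 .$$

For large $a$, neither sequence vanishes identically. Choosing $k$ with $q_k(a)\neq0$, we see that $p_j(a)=p_0(a)w^j$ for a real $w$, with $p_0(a)\neq0$. Square summability gives $|w|<1$. Thus $P(ax)=p_0(a)(1-wx+w^2)^{-1}$ a.e. on $I$. In other words, $1/P$ agrees a.e. on $[-2a,2a]$ with a real affine function that has no zero there. This affine function does not depend on $a$, so it has no real zero and is constant. The same holds for $Q$. \qed

\appendix

\section{Proof of Proposition \ref{prop:norm}}\label{app}

By \eqref{scal}, we may assume that $[s,t]\subset[\frac12,1]$. We use the notation of Lemma \ref{lem:rho}, and set
$$J:=[\log s,\log t]\subset[-1,0],\qquad\ell_\tau:=\ell(v_\tau),\qquad Y_\tau:=X^\ep_{e^\tau}=a_\tau X(v_\tau).$$
All implicit constants depend on $H$ only. Since $\dot Y_\tau=HY_\tau+a_\tau X(\dot v_\tau)$,
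\begin{equation}\label{split}
S^\ep_{s,t}(P,Q)=H\int_JY_\tau(PQ)(Y_\tau)\,d\tau+L(P,Q)+L(Q,P)^*,
\end{equation}
where $L(P,Q):=\int_Ja_\tau P(Y_\tau)\ell(\dot v_\tau)Q(Y_\tau)\,d\tau$. We have $\langle v_\tau,\dot v_\tau\rangle=0$, so Proposition \ref{prop:div}$(i)$ gives, for $\xi\in\cf$,
\begin{equation}\label{L}
L(P,Q)\xi=\sum_j\int_Ja_\tau p_j(a_\tau)\,v_\tau^{\otimes j}\otimes\dot v_\tau\otimes Q(Y_\tau)\xi\,d\tau .
\end{equation}

\subsection{Bounds for occupation integrals}

In this subsection, $\ep=0$ is allowed. Let $E_\tau:=1-\ell_\tau\ell_\tau^*$ be the projection onto $\ker\ell_\tau^*$. By \eqref{cheb}, every $\xi\in\cf$ has the orthogonal expansion
$$\xi=\sum_{n\geq0}v_\tau^{\otimes n}\otimes\xi_{\tau,n}=\sum_{n\geq0}U_n(X(v_\tau))\,\xi_{\tau,n},\qquad\xi_{\tau,n}:=E_\tau\ell_\tau^{*n}\xi .$$
The unitary map $\xi\mapsto\sum_nU_n\,\xi_{\tau,n}$ onto $L^2(\mu;\ker\ell_\tau^*)$ turns $X(v_\tau)$ into multiplication by $x$. Thus
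\begin{equation}\label{spec}
\langle\xi,g(Y_\tau)\xi\rangle=\int g(a_\tau x)\Big\|\sum_nU_n(x)\xi_{\tau,n}\Big\|^2\mu(dx).
\end{equation}
We denote the Poisson kernel by $\cp_c(\theta):=(1-c^2)/|1-ce^{i\theta}|^2$.

\begin{lemma}\label{lem:khas}
Let $(\tau,x)\mapsto g_\tau(x)\geq0$ be bounded and Borel on $J\times I$, and set
$$\Theta:=\sup_{\tau\in J,\ \theta\in\T}\int_J\int_\T\cp_{\rho(\tau'-\tau)}(\theta'-\theta)\,g_{\tau'}(2a_{\tau'}\cos\theta')\,\frac{d\theta'}{2\pi}\,d\tau' .$$
Then $\|\int_Jg_\tau(Y_\tau)\,d\tau\|\leq12\,\Theta$.
\end{lemma}

\begin{proof}
Fix $c\in(0,1)$. For $\omega=(\tau,\theta)\in J\times\T$, set
$$R_\omega:=(1-ce^{i\theta}\ell_\tau)^{-1},\qquad m(d\omega):=g_\tau(2a_\tau\cos\theta)\,d\tau\,\frac{d\theta}{2\pi}.$$
Let $K<\infty$ be the norm of the operator $A:L^2(m;\cf)\to\cf$ given by $A\eta:=\int R_\omega E_\tau\eta_\omega\,m(d\omega)$. To estimate it, we may assume that $\eta_\omega=E_\tau\eta_\omega$ and $\|\eta\|=1$.

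Write $\rho=\rho(\tau-\tau')$, $z:=c^2\rho\,e^{i(\theta-\theta')}$ and $\pi(\omega,\omega'):=\cp_{c^2\rho}(\theta-\theta')$. Since $\cp_{c^2\rho}=\cp_{c^2}*\cp_\rho$, we have $\int\pi(\omega,\omega')\,m(d\omega')\leq\Theta$. Expanding the resolvents and using $\ell_{\tau'}^*\ell_\tau=\rho$,
$$R_{\omega'}^*R_\omega=\frac{1+(R_\omega-1)+(R_{\omega'}-1)^*}{1-z}.$$
Consequently $\|A\eta\|^2=D+2\operatorname{Re}O$, where
$$D:=\iint\frac{\langle\eta_{\omega'},\eta_\omega\rangle}{1-z}\,dm\,dm,\qquad O:=\int\Big\langle\eta_{\omega'},\int\frac{ce^{i\theta}}{1-z}\,v_\tau\otimes R_\omega\eta_\omega\,m(d\omega)\Big\rangle\,m(d\omega').$$

The kernel $\pi-(1-z)^{-1}=\sum_{n\geq1}\bar z^n$ is positive definite. So replacing $(1-z)^{-1}$ by $\pi$ increases $D$, and Schur's test gives $D\leq\Theta$.

In $O$ we may replace the first factor $v_\tau$ by $v_\tau-\rho v_{\tau'}$, because $\ell_{\tau'}^*\eta_{\omega'}=0$. The inner integral is then the image under $\id_\ch\otimes A$ of the function
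$$\omega\mapsto\frac{ce^{i\theta}}{1-z}\,(v_\tau-\rho v_{\tau'})\otimes\eta_\omega .$$
As $(1-\rho^2)/|1-z|^2\leq\pi(\omega,\omega')$, we obtain
$$|O|\leq K\int\|\eta_{\omega'}\|\Big(\int\pi(\omega,\omega')\|\eta_\omega\|^2m(d\omega)\Big)^{1/2}m(d\omega')\leq K\sqrt\Theta .$$
Hence $K^2\leq\Theta+2K\sqrt\Theta$, so $K^2\leq6\Theta$.

Apply this bound to $A^*\xi$ and let $c\uparrow1$. With $F_\tau(\theta):=\sum_ne^{-in\theta}\xi_{\tau,n}$, we get $\int\|F_\tau(\theta)\|^2dm\leq6\Theta\|\xi\|^2$. Finally,
$$\Big\|\sum_n\sin((n+1)\theta)\xi_{\tau,n}\Big\|^2\leq\tfrac12\big(\|F_\tau(\theta)\|^2+\|F_\tau(-\theta)\|^2\big).$$
By \eqref{spec}, it follows that $\int_J\langle\xi,g_\tau(Y_\tau)\xi\rangle\,d\tau\leq2\int\|F_\tau(\theta)\|^2dm$.
\end{proof}

The next lemma accounts for the motion of the spectrum of $Y_\tau$, including its edges.

\begin{lemma}\label{lem:scalar}
Let $\frac14<H<\frac12$, $\theta\in[0,\pi]$ and $|b|\lesssim1$. For those $r\in[-1,1]$ such that $|b|e^{-Hr}<1$, set
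$$\theta_r:=\arccos(be^{-Hr}),\qquad\Pi_r:=\frac{|r|^{2H}}{|r|^{4H}+(\theta-\theta_r)^2},\qquad\varsigma_r:=\sin\frac{\theta+\theta_r}2 .$$
Then, integrating over these values of $r$,
$$\int\frac{\Pi_r}{\sin\theta_r}\,dr\lesssim1,\qquad\int\frac{\Pi_r}{\varsigma_r}\,|r|^{2H-2}\,dr\lesssim|b-\cos\theta|^{-1/(2H)} .$$
\end{lemma}

\begin{proof}
By symmetry we may take $b\geq0$. For $b>0$, the substitution $\phi=\theta_r$ gives $dr/\sin\theta_r\asymp d\phi/b$.

\emph{First bound.} If $b\leq\frac12$, then $\sin\theta_r\geq\frac12$, and $\Pi_r\leq|r|^{-2H}$ is integrable. Let $b>\frac12$. We must bound $\int\Pi_r\,d\phi$. Here $\cos\phi\gtrsim1$, and $Hr=\log b-\log\cos\phi$ is a bi-Lipschitz function of $\phi^2$. Hence $|r|\asymp|\phi^2-m|$, with $m:=(\arccos b)^2$ if $b\leq1$ and $m:=-\log b$ otherwise. Set
$$y:=|\theta-\phi|,\qquad A:=|\theta^2-m|,\qquad B:=|\phi^2-\theta^2|\asymp y\max(y,\theta),$$
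and note that $\Pi_r\leq y^{-1}\min(|r|^{2H}/y,\,y/|r|^{2H})$.

Where $A/2\leq B\leq2A$, the variable $y$ varies by a bounded factor, and the bound $\Pi_r\leq1/y$ suffices. Elsewhere $|r|\asymp\max(A,B)$. This remaining set splits into three parts, on which $|r|^{2H}\asymp Cy^\gamma$ with $(C,\gamma)$ equal to $(A^{2H},0)$, $(\theta^{2H},2H)$ and $(1,4H)$ respectively. In each case $\gamma\neq1$, and for every $C>0$,
$$\int_0^\infty\min\Big(Cy^{\gamma-1},\frac1{Cy^{\gamma-1}}\Big)\frac{dy}y=\frac2{|\gamma-1|}.$$

\emph{Second bound.} Set $d:=|b-\cos\theta|$ and $D_r:=|\cos\theta-\cos\theta_r|\leq\varsigma_r|\theta-\theta_r|$. Then
$$\frac{\Pi_r}{\varsigma_r}\leq\frac{|r|^{2H}\varsigma_r}{|r|^{4H}\varsigma_r^2+D_r^2}\leq\min\Big(\frac{|r|^{2H}}{D_r^2},\frac1{D_r}\Big).$$
Splitting at $|r|=d^{1/(2H)}$, we see that the region $D_r\geq d/2$ contributes $\lesssim d^{-1/(2H)}$. In the region $D_r<d/2$, one has $|r|\asymp d/b$, so $\int\Pi_r\,d\phi\lesssim1$ there. Since $\sin\theta_r\leq2\varsigma_r$, this region contributes $\lesssim b^{-1}(d/b)^{2H-2}\lesssim d^{2H-2}$. We conclude because $d\lesssim1$ and $2-2H\leq\frac1{2H}$.
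\end{proof}

\begin{corollary}\label{cor:occ}
Let $g_\tau$ and $g$ be real, bounded Borel functions on $J\times I$ and $I$ respectively.

\noindent$(i)$ For every $H$, one has $\|\int_Jg_\tau(Y_\tau)d\tau\|\lesssim\sup_\tau\|g_\tau\|_5$.

\noindent$(ii)$ For $\frac14<H<\frac12$, one has $\|\int_Jg(Y_\tau)d\tau\|\lesssim\|g\|_1+\ep\|g\|_\infty$.
\end{corollary}

\begin{proof}
We may assume that the functions are non-negative, and we bound $\Theta$. For $(i)$, use H\"older's inequality on $\T$ together with
$$\|\cp_{\rho(r)}\|_{L^{9/5}(\T)}\lesssim(1-\rho(r))^{-4/9}\lesssim|r|^{-8/9},\qquad\|g_\tau(2a_\tau\cos\cdot)\|_{L^{9/4}(\T)}\lesssim\|g_\tau\|_5 .$$
The last estimate holds because $(4-x^2)^{-1/2}\in L^{20/11}(I)$.

For $(ii)$, write $\tau'=\tau+r$. The range $|r|<\ep$ contributes at most $2\ep\|g\|_\infty$. For $\ep\leq|r|\leq1$, Lemma \ref{lem:rho}$(iii)$ gives
\begin{equation}\label{poisson}
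\cp_{\rho(r)}(\theta\pm\theta_r)\lesssim\Pi_r .
\end{equation}
Substitute $x=2a_{\tau+r}\cos\theta'$, so that $|\theta'|=\theta_r$ with $b=x/(2a_\tau)$. Integrating first in $r$, the first bound of Lemma \ref{lem:scalar} gives a contribution $\lesssim\|g\|_1$.
\end{proof}

\subsection{Bound for the path $Q(Y)\xi$}

Let $\ep>0$ from now on. Fix a unit vector $\xi\in\cf$, and set $\zeta_\tau:=\1_J(\tau)Q(Y_\tau)\xi$. Corollary \ref{cor:occ}$(i)$, applied to $Q^2$, gives
\begin{equation}\label{zeta}
\|\zeta\|_{L^2}\lesssim\|Q\|_{10}.
\end{equation}
For $\frac14<H<\frac12$ we need more. Set $\beta:=\frac12-H=2H\sigma$. For a Hilbert-valued function $f$ on $\R$, with $\hat f(\la):=\int e^{-i\la\tau}f_\tau\,d\tau$, define
$$\|f\|_W^2:=\|f\|^2_{L^2}+\int_\ep^1\|f_{\cdot+r}-f\|_{L^2}^2\,r^{2H-2}dr=\frac1{2\pi}\int W(\la)^2\|\hat f(\la)\|^2d\la ,$$
where $W(\la)^2:=1+\int_\ep^1|e^{i\la r}-1|^2r^{2H-2}dr$. This weight satisfies
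\begin{equation}\label{W}
W(\la+\la')\leq W(\la)+W(\la'),\qquad W(\la)\gtrsim\min(|\la|,1/\ep)^\beta .
\end{equation}
The first bound is Minkowski's inequality. For the second, assume $|\la|\geq2$ and keep only $r\in[r_1,2r_1]$, where $r_1:=\max(\ep,1/|\la|)$.

\begin{lemma}\label{lem:smooth}
If $\frac14<H<\frac12$, then $\|\zeta\|_W\lesssim\cn(Q)$.
\end{lemma}

\begin{proof}
Fix $r\in[\ep,1]$ and write $\rho=\rho(r)$. Consider the unit vector
$$y_\tau:=\frac{v_{\tau+r}-\rho v_\tau}{\sqrt{1-\rho^2}}=\frac{v_{\tau+r}-v_\tau}{\sqrt{1-\rho^2}}+\sqrt{\frac{1-\rho}{1+\rho}}\;v_\tau ,$$
which is orthogonal to $v_\tau$. We split $\xi=\xi'_\tau+\xi''_\tau$, where
$$\xi'_\tau:=\sum_nv_\tau^{\otimes n}\otimes\xi'_{\tau,n},\qquad\xi'_{\tau,n}:=\big(1-\ell(y_\tau)\ell(y_\tau)^*\big)\xi_{\tau,n}.$$

\emph{Step 1: $\xi''_\tau$ is small on average.} For every integer $M\geq1$,
$$\|\xi''_\tau\|^2\leq\sum_{n<M}\|\ell(v_\tau^{\otimes n}\otimes y_\tau)^*\xi\|^2+\|\ell_\tau^{*M}\xi\|^2 .$$
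For a family $f_\tau\in\ch^{\otimes n}$, duality shows that $\int_J\|\ell(f_\tau)^*\xi\|^2d\tau$ is at most the norm of the operator with kernel $\langle f_\tau,f_{\tau'}\rangle$ on $L^2(J)$. For $f_\tau=v_\tau^{\otimes n}$ with $n\geq1$, this norm is at most $\int_{-1}^1\rho(u)^ndu\lesssim\ep+n^{-1/(2H)}$. For $f_\tau=v_\tau^{\otimes n}\otimes(v_{\tau+r}-v_\tau)$, the kernel is stationary with spectral density $\nu^{*n}*(|e^{ir\cdot}-1|^2\nu)$. The norm is then $\lesssim\sup_\la|e^{ir\la}-1|^2\nu(\la)\lesssim r^{1+2H}$.

Use the second expression of $y_\tau$, the relation $1-\rho\asymp r^{2H}$, and $M:=\lceil r^{-1/2}\rceil$. As $\ep\leq r$ and $\frac14<H<\frac12$, we obtain
\begin{equation}\label{bad}
\int_J\|\xi''_\tau\|^2d\tau\lesssim Mr+r^{2H}(M\ep+1)+\ep+M^{-1/(2H)}\lesssim r^{1/2}.
\end{equation}

\emph{Step 2: the contribution of $\xi'_\tau$.} Let $\tau,\tau+r\in J$. For polynomials $f,g$, we have
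$$\vp\big(f(X(v_\tau))g(X(v_{\tau+r}))\big)=\iint f(x)g(x')M_\rho(x,x')\,\mu(dx)\mu(dx'),$$
where $M_\rho(x,x'):=\sum_n\rho^nU_n(x)U_n(x')$ is the free Mehler kernel (see \cite{BKS}). Summing the geometric series gives
$$M_\rho(2\cos\theta,2\cos\phi)=\frac{\cp_\rho(\theta-\phi)}{|1-\rho e^{i(\theta+\phi)}|^2}\leq\frac{\cp_\rho(\theta-\phi)}{\sin^2\frac{\theta+\phi}2}.$$
Define $g_{\tau,r}$ on $a_\tau I$ by
$$g_{\tau,r}(a_\tau x):=\int|Q(a_{\tau+r}x')-Q(a_\tau x)|^2M_\rho(x,x')\,\mu(dx'),$$
and set $Z:=(Q(Y_{\tau+r})-Q(Y_\tau))^2$. Expanding the square and using traciality, we get $\vp(f(Y_\tau)Zg(Y_\tau))=\vp((fg\,g_{\tau,r})(Y_\tau))$.

The vectors $\xi'_{\tau,n}$ are killed by both $\ell_\tau^*$ and $\ell^*_{\tau+r}$. Moving annihilation operators to the right, we deduce that $\langle\xi'_{\tau,n},V\xi'_{\tau,n'}\rangle=\vp(V)\langle\xi'_{\tau,n},\xi'_{\tau,n'}\rangle$ for every polynomial $V$ in $Y_\tau,Y_{\tau+r}$. Therefore
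\begin{equation}\label{good}
\langle\xi'_\tau,Z\xi'_\tau\rangle=\int g_{\tau,r}(a_\tau x)\Big\|\sum_nU_n(x)\xi'_{\tau,n}\Big\|^2\mu(dx)\leq\langle\xi,g_{\tau,r}(Y_\tau)\xi\rangle .
\end{equation}
The inequality follows from \eqref{spec}, since all the $\xi'_{\tau,n}$ are obtained from the $\xi_{\tau,n}$ by the same projection.

\emph{Step 3: integration in $r$.} By \eqref{poisson} and $\sin\theta_r\leq2\varsigma_r$, we have for $x=2a_\tau\cos\theta$
$$g_{\tau,r}(x)\lesssim\int_{a_{\tau+r}I}|Q(x')-Q(x)|^2\,\frac{\Pi_r}{\varsigma_r}\,dx',$$
where $\Pi_r$ and $\varsigma_r$ are computed with $b=x'/(2a_\tau)$. Also $g_{\tau,r}\leq4\|Q\|_\infty^2$. The second bound of Lemma \ref{lem:scalar} thus gives
$$\int_\ep^1\1_J(\tau+r)g_{\tau,r}(x)r^{2H-2}dr\lesssim G(x):=\min\Big(\int_I\frac{|Q(x')-Q(x)|^2}{|x'-x|^{1/(2H)}}dx',\ \ep^{2H-1}\|Q\|^2_\infty\Big).$$
The function $G$ does not depend on $\tau$. By Corollary \ref{cor:occ}$(ii)$,
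$$\int_J\langle\xi,G(Y_\tau)\xi\rangle\,d\tau\lesssim[Q]_\sigma^2+\ep^{2H}\|Q\|_\infty^2 .$$

The times $\tau$ such that exactly one of $\tau,\tau+r$ lies in $J$ contribute at most $2r\|Q\|_\infty^2$ to $\|\zeta_{\cdot+r}-\zeta\|^2_{L^2}$. Combining this with \eqref{bad} and \eqref{good}, we get for $r_0\in[\ep,1]$
$$\int_\ep^{r_0}\|\zeta_{\cdot+r}-\zeta\|^2_{L^2}\,r^{2H-2}dr\lesssim[Q]_\sigma^2+r_0^{2H-1/2}\|Q\|_\infty^2 .$$
For $r\geq r_0$ we simply use \eqref{zeta}. Hence, for every $r_0\in(0,1]$,
$$\|\zeta\|_W^2\lesssim[Q]_\sigma^2+r_0^{2H-1/2}\|Q\|_\infty^2+r_0^{2H-1}\|Q\|_{10}^2 .$$
It remains to choose $r_0:=(\|Q\|_{10}/\|Q\|_\infty)^4$.
\end{proof}

\subsection{Bound for the creation part}

Fix an integer $n$. For $\eta=(\eta^j)_{0\leq j\leq n}$, with $\eta^j\in L^2(\R;\cf)$ supported in $J$, and with the convention $\eta^j=0$ for $j>n$, set
$$\Lambda\eta:=\sum_j\int v_\tau^{\otimes j}\otimes\dot v_\tau\otimes\eta^j_\tau\,d\tau,\qquad\psi_j:=\rho^j\rho' .$$
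Expand $\|\Lambda\eta\|^2$, and separate the terms in which the two factors $\dot v$ occupy the same position. This gives $\|\Lambda\eta\|^2=D+2\operatorname{Re}O$, where
\begin{align}
D&:=\sum_j\int\la^2\nu(\la)\,\big\|\widehat{v^{\otimes j}\otimes\eta^j}(\la)\big\|^2d\la,\label{D}\\
O&:=\sum_j\iint\psi_j(\tau'-\tau)\Big\langle\eta^j_{\tau'},\sum_{k\geq0}v_\tau^{\otimes k}\otimes\dot v_\tau\otimes\eta_\tau^{j+1+k}\Big\rangle\,d\tau\,d\tau' .\label{O}
\end{align}
The point is that the integral in $\tau$ in \eqref{O} is again of the form $\Lambda(\cdot)$.

\begin{lemma}\label{lem:young}
Let $H\geq\frac12$. Suppose that $\eta^j_\tau=\pi_{\tau,j}f_\tau$, with scalars $\pi_{\tau,j}$ and vectors $f_\tau$, and set $\pi_\tau(w):=\sum_j\pi_{\tau,j}w^j$. Then
$$\|\Lambda\eta\|^2\lesssim\int_J\|\pi_\tau\|^2_{L^4(\T)}\|f_\tau\|^2\,d\tau .$$
\end{lemma}

\begin{proof}
Let $K^2$ be the best constant in this inequality for the given $n,\ep,J$. It is finite. Set $F(\tau):=\|\pi_\tau\|_{L^4(\T)}\|f_\tau\|$. By Lemma \ref{lem:rho}$(ii)$, $D\lesssim\|F\|^2_{L^2}$.

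Fix $\tau'$ and write $\rho=\rho(\tau'-\tau)$. In \eqref{O}, the vector $f_{\tau'}$ is paired with the image under $\Lambda$ of the family built from the vectors $\rho'(\tau'-\tau)f_\tau$ and the polynomials
$$\sum_kw^k\sum_j\overline{\pi_{\tau',j}}\,\rho^j\,\pi_{\tau,j+1+k}.$$
On $\T$, this polynomial is the Riesz projection of $\bar w\,\overline{\pi_{\tau'}(\rho w)}\,\pi_\tau(w)$. Since $\|\cp_\rho\|_{L^{4/3}(\T)}\lesssim(1-\rho)^{-1/4}$, its $L^4(\T)$-norm is $\lesssim(1-\rho)^{-1/4}\|\pi_{\tau'}\|_{L^4(\T)}\|\pi_\tau\|_{L^4(\T)}$. Therefore
$$|O|\lesssim K\int F(\tau')\Big(\int\frac{(\rho')^2}{\sqrt{1-\rho}}(\tau'-\tau)\,F(\tau)^2d\tau\Big)^{1/2}d\tau'\lesssim K\|F\|_{L^2}^2 .$$
Here we used $|\rho'|\lesssim1$ and $\int_\R|\rho'|(1-\rho)^{-1/2}=4$, which follows from the monotonicity of $\rho$. Thus $K^2\lesssim1+K$, and $K\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $\frac14<H<\frac12$ and $\kappa:=(\sigma-\beta)/2\in(0,\sigma)$. Then
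$$\|\Lambda\eta\|^2\lesssim\|\eta\|_*^2:=\sum_j\Big[(j+1)^{2\sigma}\|\eta^j\|^2_{L^2}+(j+1)^{2\kappa}\|\eta^j\|^2_W\Big].$$
\end{lemma}

\begin{proof}
Again, let $K^2<\infty$ be the best constant for the given $n,\ep,J$. We have $\la^2\nu\lesssim W^2$ by Lemma \ref{lem:rho}$(iii)$ and \eqref{W}. Also $\|v_{\tau+r}^{\otimes j}-v_\tau^{\otimes j}\|^2\lesssim\min(1,jr^{2H})$, and $\int_0^1\min(1,jr^{2H})r^{2H-2}dr\lesssim j^{2\sigma}$. So \eqref{D} gives
$$D\lesssim\sum_j\|v^{\otimes j}\otimes\eta^j\|_W^2\lesssim\|\eta\|_*^2 .$$

We next estimate $\psi_j$. By monotonicity, $\|\psi_j\|_{L^1}=2/(j+1)$. Set $R:=\min((j+1)^{1/(2H)},1/\ep)$. We claim that
\begin{equation}\label{psi}
\|\psi_j\|^2_{L^2}\lesssim\frac{R^{2\beta}}{j+1}\leq(j+1)^{2\sigma-1},\qquad\|\hat\psi_j/W\|_{L^2}^2\lesssim\frac1{j+1}.
\end{equation}
If $R=1/\ep$, the first bound follows from $|\psi_j|\lesssim R^{2\beta}$ and the $L^1$-norm. Otherwise, use the same argument for $|r|\geq1/R$, and $\int_0^{1/R}r^{4H-2}dr\lesssim R^{2\beta}/(j+1)$ for the rest. For the second bound, split the integral at $|\la|=R$ and use \eqref{W}. This gives $R^{2H}\|\psi_j\|_{L^1}^2+R^{-2\beta}\|\psi_j\|^2_{L^2}\lesssim1/(j+1)$.

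The function $\hat\psi_j$ is a multiple of $\la\nu^{*(j+1)}(\la)$, and it is integrable because $v$ is $C^1$. Fourier inversion in \eqref{O} yields
$$O=\frac1{2\pi}\sum_j\int\hat\psi_j(\la)\,\big\langle\hat\eta^j(\la),\Lambda\eta^{(j,\la)}\big\rangle\,d\la,\qquad\eta^{(j,\la)}:=\big(e^{-i\la\cdot}\,\eta^{j+1+k}\big)_{k\geq0}.$$
By the subadditivity of $W$,
$$\|\eta^{(j,\la)}\|_*\leq\|\eta\|_*+W(\la)B_j,\qquad B_j^2:=\sum_{k>j}(k+1)^{2\kappa}\|\eta^k\|^2_{L^2}.$$
Apply Cauchy--Schwarz in $\la$, then \eqref{psi}, then Cauchy--Schwarz in $j$:
\begin{align*}
|O|&\lesssim K\sum_j\|\eta^j\|_W\Big[(j+1)^{-1/2}\|\eta\|_*+(j+1)^{\sigma-1/2}B_j\Big]\\
&\lesssim K\|\eta\|_*\Big[\|\eta\|_*^2\sum_j(j+1)^{-1-2\kappa}+\sum_j(j+1)^{2\sigma-2\kappa-1}B_j^2\Big]^{1/2}.
\end{align*}
The first series converges because $\kappa>0$. The second one is $\lesssim\sum_k(k+1)^{2\sigma}\|\eta^k\|_{L^2}^2$ because $\kappa<\sigma$. Hence $|O|\lesssim K\|\eta\|_*^2$, so that $K^2\lesssim1+K$ and $K\lesssim1$.
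\end{proof}

\subsection{Conclusion}

By \eqref{L}, $L(P,Q)\xi=\Lambda\eta$, where $\eta^j_\tau=\pi_{\tau,j}\zeta_\tau$ and $\pi_{\tau,j}:=a_\tau p_j(a_\tau)$.

If $H\geq\frac12$, then Lemma \ref{lem:young}, \eqref{riesz} and \eqref{zeta} give $\|L(P,Q)\xi\|\lesssim\|P\|_4\|Q\|_{10}$.

Let $\frac14<H<\frac12$. Lemma \ref{lem:coef} and H\"older's inequality give, for $-2\leq\tau\leq\tau+r\leq0$,
$$\sum_j(j+1)^{2\sigma}\pi_{\tau,j}^2\lesssim\cn(P)^2,\qquad\sum_j(j+1)^{2\kappa}|\pi_{\tau+r,j}-\pi_{\tau,j}|^2\lesssim r^{2(\sigma-\kappa)}\cn(P)^2 .$$
Write $\eta^j_{\tau+r}-\eta^j_\tau=\pi_{\tau,j}(\zeta_{\tau+r}-\zeta_\tau)+(\pi_{\tau+r,j}-\pi_{\tau,j})\zeta_{\tau+r}$. Since $\sigma-\kappa>\beta$, the integral $\int_0^1r^{2(\sigma-\kappa)}r^{2H-2}dr$ is finite, and so $\|\eta\|_*\lesssim\cn(P)\|\zeta\|_W$. Lemmas \ref{lem:smooth} and \ref{lem:rough} now give $\|L(P,Q)\xi\|\lesssim\cn(P)\cn(Q)$.

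As $\xi$ is an arbitrary unit vector, $\|L(P,Q)\|\lesssim\cn(P)\cn(Q)$ in both cases, and likewise for $L(Q,P)$. The first term of \eqref{split} is $\lesssim\|P\|_{10}\|Q\|_{10}$ by Corollary \ref{cor:occ}$(i)$. This proves the bound on $S^\ep_{s,t}(P,Q)$.

Finally, take $\ep=0$. Then $C^0_{s,t}(P,Q)=\int_Jg_\tau(Y_\tau)\,d\tau$ with $g_\tau:=Ha_\tau^2\,\Gamma_{a_\tau}\1_{a_\tau I}$. By \eqref{riesz}, $\|g_\tau\|_5\lesssim\|P\|_{10}\|Q\|_{10}$, and Corollary \ref{cor:occ}$(i)$ completes the proof. \qed

\end{document}
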